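\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hh}{\mathcal{U}}
\newcommand{\uhat}{\widehat{\mathcal{U}}^\C_+}
\newcommand{\bigcell}{\mathcal{B}_{1,1}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bbar}{\begin{pmatrix}}
\newcommand{\ebar}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The $SU_{1,1}$ Iwasawa Decomposition via Hermitian Forms]
{The Iwasawa Decomposition for Loops in $SU_{1,1}$:
An Elementary Proof by Reduction of Hermitian Forms}
\author{Claude}
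\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the $SU_{1,1}$ Iwasawa decomposition of
Brander, Rossman and Schmitt, on which the holomorphic representation of
spacelike constant mean curvature surfaces in Minkowski 3-space is based.
The whole theorem is obtained: the analytic splitting on an open dense big
cell, the list of small cells, and a local analytic equation for their union.
Neither the Birkhoff decomposition nor the determinant line bundle is used.
The main step is division with remainder, applied to a $2\times2$ Hermitian
matrix of Laurent polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}
The method of Dorfmeister, Pedit and Wu \cite{DPW} produces constant mean
curvature (CMC) surfaces from holomorphic data by splitting a loop into a real
factor and a factor holomorphic in the unit disc. In Euclidean space the real
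form is $SU_2$, and every loop splits \cite{PS}. In Minkowski space
$\R^{2,1}$ it is $SU_{1,1}$, and some loops do not. The main theorem of
Brander, Rossman and Schmitt \cite[Theorem 2.1]{BRS} describes the failure
exactly. Once a second component is added to the real form, the loops that
split form an open dense set, and the others fall into an explicit sequence
of double cosets. These small cells govern the singularities of the surfaces
\cite{BRS, Br}.

The proof in \cite{BRS} rests on three substantial results: the Birkhoff
decomposition with uniqueness of its middle term, the analytic dependence of
the Birkhoff factors, and the description of the Birkhoff big cell by a
section of a determinant line bundle over an infinite dimensional
Grassmannian \cite{PS, DPW}. A Birkhoff factorization of
$\tau(\phi)^{-1}\phi$, where $\tau$ is the involution defining the real form,
is then corrected, case by case, to a symmetric one.

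The Birkhoff decomposition also underlies the more general treatments known
to us. Non-compact real forms were studied by Kellersch \cite{Kell}; see also
Balan and Dorfmeister \cite{BD}. For polynomial loops, Chen and Yi \cite{CY},
extending work of Nadler \cite{Na}, have recently parametrized the orbits of
an arbitrary real form, starting from the Birkhoff double cosets. In operator
theory the corresponding problem is the symmetric factorization of indefinite
Hermitian matrix functions, studied by Nikolaichuk and Spitkovsky \cite{NS}.
Ephremidze and Spitkovsky \cite{ES} give a direct algorithm for it, under sign
and non-degeneracy assumptions.

\subsection{Results}
In Section \ref{twisted} we prove the theorem of \cite{BRS} in full, without
any of the three results above. Each double coset contains a Laurent
polynomial loop $\phi$, and the Gram matrix of the columns of $\phi$ is a
binary Hermitian form. Subtracting multiples of one column from the other
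makes this form diagonal or off-diagonal. The first outcome is the big cell,
and the second gives the small cells. The twisting helps here: the entries
being compared have degrees of opposite parity, so there are no ties. The
equation for the complement of the big cell is the determinant of a finite
matrix.

Several ingredients are borrowed. The Gram matrix is, up to a constant
factor, the loop $\tau(\phi)^{-1}\phi$ of \cite{BRS}, and a finite linear
system for loops with one pole appears in \cite[Section 1.4]{BRS}. Passing to
rational loops by approximation, and reading off indices from the kernel of a
Toeplitz operator, are standard in factorization theory \cite{CG}. For the
density of polynomial loops compare \cite[Section 3.5]{PS}. The reduction is
modelled on that of Lagrange and Gauss for binary quadratic forms; for
congruence of Hermitian matrices over polynomial rings see \cite{Dj, DS}. The
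point of this note is Lemma \ref{reduction}: the reduction can be carried out
using only column operations holomorphic in the disc, and it then stops exactly
at the Iwasawa cells. No theorem from the works just cited is assumed.

Section \ref{complements} translates the theorem to the untwisted group and
gives an example. In Section \ref{surfaces} we recover, as an application, the
results of \cite{BRS} on surfaces at the boundary of the big cell.

\section{The Iwasawa decomposition for the twisted loop group} \label{twisted}

\subsection{Notation and definitions}
Fix $s>1/2$, and let $\cA$ be the Banach algebra of $H^s$ functions
$x=\sum x_j\lambda^j$ on the unit circle $\SSS^1$. We call $j$ an
\emph{exponent} of $x$ if $x_j\neq0$, and use the same word for vectors and
matrices. Let $\cA_+$ and $\cA_-$ consist of the functions whose exponents are
all $\geq0$ and all $<0$, respectively. We write $x^*$ for the pointwise
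complex conjugate, transposed in the case of a matrix. This operation changes
the sign of each exponent. Put
\[
\sigma_1=\bbar 0&1\\1&0\ebar,\qquad \sigma_3=\bbar 1&0\\0&-1\ebar,
\]
\[
U(q)=\bbar 1&q\\0&1\ebar,\qquad L(q)=\bbar 1&0\\q&1\ebar,\qquad
D(t)=\bbar t&0\\0&t^{-1}\ebar .
\]

The twisted loop group $\hh^\C$ is the Banach Lie group of matrices in
$SL_2(\cA)$ whose diagonal entries are even in $\lambda$ and whose
off-diagonal entries are odd. It is connected, because $SL_2\C$ is simply
connected and
\begin{equation} \label{psi}
\Psi: SL_2(\cA)\to\hh^\C,\qquad
\bbar a&b\\c&d\ebar\mapsto
\bbar a(\lambda^2)&\lambda b(\lambda^2)\\
\lambda^{-1}c(\lambda^2)&d(\lambda^2)\ebar
\end{equation}
is an isomorphism. The inverse of a loop is its adjugate, and so has the same
exponents. A \emph{Laurent loop} is an element of $\hh^\C$ with finitely many
exponents. Let $\hh^\C_+$ and $\hh^\C_-$ be the subgroups with exponents
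$\geq0$ and $\leq0$. They are interchanged by the involution
$\tau(\phi)=\sigma_3(\phi^*)^{-1}\sigma_3$. As in \cite{BRS}, set
\begin{gather*}
\hh_\tau=\{F\in\hh^\C \mid \tau(F)=F\},\qquad
\hh=\{F\in\hh^\C \mid \tau(F)=\pm F\},\\
\uhat=\{B\in\hh^\C_+ \mid B(0)=D(\rho),\ \rho>0\}.
\end{gather*}
Thus $\hh_\tau$, the group of twisted loops in $SU_{1,1}$, is open in $\hh$.
The constant loops in $\hh$ form the group $\hh^0=\{D(t)\mid |t|=1\}$.

By a \emph{double coset} we mean a set $\hh_\tau\,\phi\,\hh^\C_+$. For odd
$m>0$, let $\omega_m=L(\lambda^{-m})$ and $\omega_{m+1}=U(\lambda^{-m})$. The
\emph{big cell} and the \emph{small cells} are
\[
\bigcell=\{\phi\in\hh^\C \mid \tau(\phi)^{-1}\phi\in\hh^\C_-\,\hh^\C_+\},
\qquad
\cP_m=\hh_\tau\,\omega_m\,\hh^\C_+\quad(m\geq1).
\]

\subsection{The decomposition theorem}

\begin{theorem}[$SU_{1,1}$ Iwasawa decomposition, {\cite[Theorem 2.1]{BRS}}]
\label{main} \mbox{}
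\begin{enumerate}
\item The cells partition the group:
$\hh^\C=\bigcell\sqcup\bigsqcup_{m\geq1}\cP_m$.
\item We have $\bigcell=\hh\,\hh^\C_+$. In a splitting $\phi=FB$ with
$F\in\hh$ and $B\in\hh^\C_+$, the coset $F\hh^0$ is determined by $\phi$.
Multiplication $\hh\times\uhat\to\bigcell$ is a real analytic diffeomorphism.
\item The big cell is open and dense, and its complement is locally the zero
set of a non-constant real analytic function.
\end{enumerate}
\end{theorem}

The theorem will follow from four lemmas. The first is the usual application
of the inverse function theorem.

\begin{lemma} \label{local}
We have $\hh\cap\hh^\C_+=\hh^0$. The set $\hh\,\hh^\C_+$ is open, and
multiplication is a real analytic diffeomorphism from $\hh\times\uhat$ onto
it.
\end{lemma}

\begin{proof}
An element of $\hh\cap\hh^\C_+$ also lies in $\hh^\C_-$, so it is constant.
Since $\hh^\C_+=\hh^0\,\uhat$ and $\hh^0\cap\uhat=\{I\}$, multiplication is
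injective and has the stated image. In the same way, the Lie algebras of $\hh$
and $\uhat$ meet only in $0$. They also span: if $X\in Lie(\hh^\C)$ has
negative part $X_-$ and constant term $(x+iy)\sigma_3$, then subtracting
\[
X_--\sigma_3X_-^*\sigma_3+iy\sigma_3\in Lie(\hh)
\]
leaves an element of $Lie(\uhat)$. Hence the derivative of multiplication is
invertible at $(I,I)$ and, by left and right translation, everywhere. Now
apply the analytic inverse function theorem for Banach spaces.
\end{proof}

\subsection{Passing to Laurent loops}

\begin{lemma} \label{laurent}
The open sets $\cW_P=\hh_\tau\,\uhat P$, where $P$ is a Laurent loop, cover
$\hh^\C$. Every double coset contains a Laurent loop.
\end{lemma}

\begin{proof}
Both claims come from truncating the three odd series in the identity
\begin{equation} \label{elementary}
\bbar a&b\\c&d\ebar
=U\Big(\frac{a-1}{c}\Big)\,L(c)\,U\Big(\frac{d-1}{c}\Big),
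\end{equation}
which holds whenever $ad-bc=1$ and $c$ is invertible.

First read it in $\cA$, where Fourier series converge. It shows that the
closure of the group of Laurent loops contains the non-empty open set on which
$c$ is invertible. This closure is thus an open subgroup of the connected group
$\hh^\C$, so Laurent loops are dense. Given $\phi$, we can therefore choose
$P$ with $\phi P^{-1}$ in the neighborhood $\hh_\tau\,\uhat$ of $I$. This is
the first claim.

It follows that each double coset contains a loop $X=BP$ whose exponents are
bounded below, say by $-n$. Replacing $X$ by $XL(\lambda)$ if necessary,
assume that its entry $c$ is not identically zero. Now read
\eqref{elementary} in the field $\C(\!(\lambda)\!)$ of formal Laurent series.
Truncating at high enough order gives a Laurent loop $Q$ such that $Q-X$ has
exponents $\geq n$. Then $X^{-1}Q=I+X^{-1}(Q-X)$ has exponents $\geq0$, so
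$Q\in X\hh^\C_+$.
\end{proof}

\subsection{Reduction of Hermitian forms}
The \emph{form} of a loop $\phi$ is the Hermitian matrix
\[
\Gamma(\phi):=\phi^*\sigma_3\phi=\sigma_3\,\tau(\phi)^{-1}\phi
=\bbar\alpha&\beta\\ \beta^*&\delta\ebar=:[\alpha,\beta,\delta].
\]
Here $\alpha$ and $\delta$ are even and real-valued, $\beta$ is odd, and
\begin{equation} \label{det}
\beta\beta^*-\alpha\delta=1.
\end{equation}
Two loops have the same form exactly when they differ by a left factor in
$\hh_\tau$, and $\phi\in\hh$ exactly when $\Gamma(\phi)=\pm\sigma_3$. For an
odd polynomial $q\in\C[\lambda]$ and a constant $t\neq0$, the loops $U(q)$ and
$D(t)$ lie in $\hh^\C_+$. Writing $\iota=\Ad_{\sigma_1}$, we have
\begin{align*}
\Gamma(\phi\,U(q))&=[\alpha,\ \beta+q\alpha,\
   \delta+q\beta^*+q^*\beta+qq^*\alpha],\\
\Gamma(\phi\,D(t))&=[\,|t|^2\alpha,\ (\bar t/t)\beta,\ |t|^{-2}\delta\,],\\
\Gamma(\iota\phi)&=[-\delta,\ -\beta^*,\ -\alpha].
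\end{align*}
The symmetry $\iota$ preserves $\hh_\tau$, $\hh$ and $\hh^\C_+$, and
interchanges $\cP_m$ and $\cP_{m+1}$ for odd $m$. For such $m$, the form of
$\omega_m$ is $[0,-\lambda^m,-1]$, so that of $\omega_mU(-\lambda^m/2)$ is
$[0,-\lambda^m,0]$. Using $D(t)$ and $\iota$ we conclude that, for any constant
$\gamma$ of modulus one,
\begin{equation} \label{smallforms}
\Gamma(\phi)=[0,\gamma\lambda^{m},0]\ \Rightarrow\ \phi\in\cP_m,\qquad
\Gamma(\phi)=[0,\gamma\lambda^{-m},0]\ \Rightarrow\ \phi\in\cP_{m+1}.
\end{equation}

\begin{lemma} \label{reduction}
Every Laurent loop lies in $\hh\,\hh^\C_+$ or in a small cell.
\end{lemma}

\begin{proof}
Let $\deg$ denote the largest exponent, with $\deg0=-\infty$. The exponents of
a real-valued function are symmetric about $0$, so its degree is non-negative
unless it vanishes. Define the \emph{weight} of a Laurent loop to be the sum of
$3^{|j|}$ over the exponents $j$ of $\beta$. This is a non-negative integer,
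unchanged by $\iota$. Take any Laurent loop of least weight in the given double
coset. We claim that
\begin{equation} \label{reduced}
\alpha\neq0\ \Rightarrow\ \deg\beta<\deg\alpha,\qquad\quad
\delta\neq0\ \Rightarrow\ \deg\beta^*<\deg\delta.
\end{equation}
By symmetry it is enough to prove the first implication. Suppose that
$k=\deg\beta\geq l=\deg\alpha\geq0$. Then $k-l$ is odd, hence positive, and we
may apply $U(q)$ with $q=-(\beta_k/\alpha_l)\lambda^{k-l}$. This removes the
exponent $k$ from $\beta$. Any other exponent $j$ of $q\alpha$ satisfies
$-k<k-2l\leq j<k$. Since $\sum_{|j|<k}3^{|j|}<3^k$, the weight has dropped, a
contradiction.

\emph{Case 1: $\alpha\delta\neq0$.} By \eqref{reduced},
$\deg(\beta\beta^*)<\deg(\alpha\delta)$, so \eqref{det} gives
$\deg(\alpha\delta)=0$. Hence $\beta=0$, and $\alpha$ and $\delta$ are real
constants with product $-1$. Applying $D(|\alpha|^{-1/2})$ gives the form
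$\pm\sigma_3$, that is, a loop in $\hh$.

\emph{Case 2: $\alpha\delta=0$.} By symmetry, assume that $\alpha=0$. By
\eqref{det}, $\beta$ is an invertible Laurent polynomial of modulus one, so
$\beta=\gamma\lambda^k$ with $k$ odd and $|\gamma|=1$. If $r$ is an even
Laurent polynomial with exponents $>-k$, then $U(\beta r)\in\hh^\C_+$ fixes
$\alpha$ and $\beta$ and adds $r+r^*$ to $\delta$. In this way we can cancel
all terms $\delta_j\lambda^j$ with $|j|>-k$, after which
$\deg\delta<-k=\deg\beta^*$. The weight has not changed, so \eqref{reduced}
still holds, and forces $\delta=0$. By \eqref{smallforms}, the loop lies in a
small cell.
\end{proof}

\subsection{Separating the cells}
For $\phi\in\hh^\C$, consider the space of column vectors
\[
K(\phi)=\{h\in\cA_+^2 \mid \Gamma(\phi)\,h\in\cA_-^2\}.
\]
Multiplication by an element of $\hh^\C_\pm$ is a bijection of $\cA_\pm^2$.
For $F\in\hh_\tau$ and $B\in\hh^\C_+$ we have
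$\Gamma(F\phi B)=B^*\Gamma(\phi)B$ with $B^*\in\hh^\C_-$, and so
\begin{equation} \label{invariance}
K(F\phi B)=B^{-1}K(\phi).
\end{equation}

\begin{lemma} \label{kernel}
On $\bigcell$ we have $K(\phi)=0$. For odd $m$, we have $\dim K(\phi)=m$ on
both $\cP_m$ and $\cP_{m+1}$. The space $\{h(0)\mid h\in K(\phi)\}$ is the
first coordinate axis of $\C^2$ on $\cP_m$, and the second on $\cP_{m+1}$.
\end{lemma}

\begin{proof}
If $\Gamma(\phi)=\sigma_3B_-B_+$ with $B_\pm\in\hh^\C_\pm$, and
$h\in K(\phi)$, then $B_+h\in\cA_+^2\cap\cA_-^2=0$. On $\cP_m$ it is enough to
check one loop, by \eqref{invariance} and because $B(0)$ is diagonal. For the
form $[0,-\lambda^m,0]$, the conditions on $h\in\cA_+^2$ are
$\lambda^mh_2\in\cA_-$ and $\lambda^{-m}h_1\in\cA_-$. They say that $h_2=0$ and
that $h_1$ is a polynomial of degree less than $m$. For $\cP_{m+1}$, use
$K(\iota\phi)=\sigma_1K(\phi)$.
\end{proof}

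\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $F\in\hh$ and $B\in\hh^\C_+$, then $\tau(FB)^{-1}FB=\pm\tau(B)^{-1}B$, so
$\hh\,\hh^\C_+\subset\bigcell$. By Lemmas \ref{laurent} and \ref{reduction},
the sets $\hh\,\hh^\C_+,\cP_1,\cP_2,\dots$ cover $\hh^\C$. By Lemma
\ref{kernel}, the sets $\bigcell,\cP_1,\cP_2,\dots$ are disjoint. This proves
item (1) and the equality $\bigcell=\hh\,\hh^\C_+$. Lemma \ref{local} gives
the rest of item (2), and shows that $\bigcell$ is open.

For item (3), note that we now know $\phi\in\bigcell$ to be equivalent to
$K(\phi)=0$. Let $P$ be a Laurent loop with exponents $\geq-n$, where
$n\geq1$. For $\phi=FBP\in\cW_P$, the loop $X=BP$ has exponents $\geq-n$, and
depends real analytically on $\phi$ by Lemma \ref{local}. The substitution
$v=Xh$ identifies $K(\phi)=K(X)$ with the space of $v\in\cA^2$ such that
\begin{equation} \label{system}
X^{-1}v\in\cA_+^2,\qquad X^*\sigma_3v\in\cA_-^2.
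\end{equation}
The first condition forces the exponents of $v$ to be $\geq-n$. The second
forces them to be $<n$, because $(X^*)^{-1}$ has exponents $\leq n$. For such
$v$, \eqref{system} says that the coefficients of
$\lambda^{-2n},\dots,\lambda^{-1}$ in $X^{-1}v$, and of
$\lambda^0,\dots,\lambda^{2n-1}$ in $X^*\sigma_3v$, vanish. This is a
homogeneous linear system whose $8n\times4n$ matrix $M(\phi)$ is real analytic
in $\phi$. Hence $\cW_P\setminus\bigcell$ is the zero set of the real analytic
function
\[
g(\phi)=\det\big(M(\phi)^*M(\phi)\big).
\]
The sets $\cW_P$ cover $\hh^\C$, so, by the identity theorem, the interior of
$\hh^\C\setminus\bigcell$ is closed. It does not contain $I$, and $\hh^\C$ is
connected, so it is empty. Thus $\bigcell$ is dense, and $g$ is non-constant
near each of its zeros.
\end{proof}

\section{The untwisted loop group and explicit factorization}
\label{complements}

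\subsection{The untwisted decomposition}
The isomorphism $\Psi$ of \eqref{psi} commutes with $\tau$. Under it,
$\hh^\C_+$ corresponds to the loops holomorphic in the unit disc and upper
triangular at $0$, and $\uhat$ to those which also have positive diagonal
there. Likewise $\hh^\C_-$ corresponds to the loops holomorphic outside the
disc and lower triangular at $\infty$. The untwisted small cells of
\cite{BRS} are the double cosets of
\[
\hat\omega_m=\bbar \frac12&\lambda^m\\ -\frac12\lambda^{-m}&1\ebar,
\qquad m\in\Z.
\]
Since $\Gamma(\Psi(\hat\omega_m))=[0,\lambda^{2m+1},0]$, the double coset of
$\hat\omega_m$ corresponds to $\cP_{2m+1}$ for $m\geq0$, and to $\cP_{-2m}$ for
$m<0$. So Theorem \ref{main} also gives the untwisted statement
\cite[Theorem 1.2]{BRS}, the big cell being $\Psi^{-1}(\bigcell)$.

\subsection{Factorization of Laurent loops}
The proof of Lemma \ref{reduction} is an algorithm. In finitely many column
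operations it finds the cell of a Laurent loop, and a factorization into
Laurent loops, on the small cells as well as on the big one.

\begin{example} \label{example}
Let $\zeta\in\C$ and $\varepsilon=1-|\zeta|^2$. The loop
$L(\zeta\lambda^{-1})$ has the form $[\varepsilon,-\bar\zeta\lambda,-1]$. If
$\varepsilon=0$, the operation in Case 2 shows that it lies in $\cP_1$.
Otherwise one step, with $q=\bar\zeta\lambda/\varepsilon$, makes the form
diagonal, and we recover a formula from \cite[Remark 2.3]{BRS}:
\[
L(\zeta\lambda^{-1})=k\cdot\frac1{\sqrt\varepsilon}
\bbar\varepsilon&-\bar\zeta\lambda\\0&1\ebar,\qquad
k=\frac1{\sqrt\varepsilon}
\bbar1&\bar\zeta\lambda\\ \zeta\lambda^{-1}&1\ebar\in\hh.
\]
When $\varepsilon<0$ the square root is imaginary, and $\tau(k)=-k$.
\end{example}

\section{Behavior of the surfaces on the boundary of the big cell}
\label{surfaces}

This section is not part of the proof of Theorem \ref{main}. It shows that the
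construction of surfaces in \cite[Theorem 3.8]{BRS}, and their boundary behavior
\cite[Theorems 4.1 and 4.2]{BRS}, need no further loop group theory. We follow
the strategy of that paper, arranged so that the boundary analysis reduces to
Example \ref{example}. The converse part of \cite[Theorem 3.8]{BRS}, the
existence of a holomorphic potential for a given surface, is a separate
argument which we do not revisit.

Identify $\R^{2,1}$ with $\mathfrak{su}_{1,1}$, with
$\langle X,Y\rangle=\frac12\operatorname{trace}(XY)$, and take $s>3/2$, so that
loops are $C^1$. Let $\Sigma$ be a connected Riemann surface, and let
$\phi:\Sigma\to\hh^\C$ be holomorphic, with
$\phi^{-1}d\phi=\sum_{j\geq-1}A_j\lambda^j\,dz$. Assume that the upper right
entry $a_{-1}$ of $A_{-1}$ never vanishes, and that
$\Sigma^\circ=\phi^{-1}(\bigcell)$ is not empty. On $\Sigma^\circ$, split
$\phi=FB$ with $B|_{\lambda=0}=D(\rho)$, $\rho>0$. For a real constant
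$H\neq0$, the Sym-Bobenko formula is
\[
f=-\frac1{2H}\sym(F),\qquad
\sym(F)=Fi\sigma_3F^{-1}+2i\lambda\,\partial_\lambda F\cdot F^{-1}.
\]
Both $f$ and $N=Fi\sigma_3F^{-1}$ are evaluated at a fixed
$\lambda_0\in\SSS^1$, and depend only on $F\hh^0$. Put $C_j=\phi^{-1}(\cP_j)$.

\begin{theorem}[\cite{BRS}] \mbox{}
\begin{enumerate}
\item The set $\Sigma^\circ$ is open and dense, and its complement is locally
the zero set of a non-constant real analytic function. On $\Sigma^\circ$, the
map $f$ is a conformal spacelike CMC $H$ immersion with unit normal $N$.
\item For $j=1,2$, the set $\Sigma^\circ\cup C_j$ is open, and $C_j$ is locally
the zero set of a non-constant real-valued analytic function. As a point of
$C_j$ is approached, $N$ and every entry of $F(\lambda_0)$ tend to infinity.
\item The map $f$ extends analytically across $C_1$, and is not immersed there.
\item As a point of $C_2$ is approached, both $f$ and its metric tend to
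infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1): The first statement follows by applying the last step in the proof
of Theorem \ref{main} to $g\circ\phi$. The $1$-form
$F^{-1}dF=B\phi^{-1}d\phi\,B^{-1}-dB\,B^{-1}$ has exponents $\geq-1$ and is
fixed by $\tau$. Apart from a diagonal term independent of $\lambda$, it
therefore equals
\[
\lambda^{-1}\bbar0&p\\r&0\ebar dz+\lambda\bbar0&\bar r\\ \bar p&0\ebar d\bar z,
\qquad p=\rho^2a_{-1},
\]
for some function $r$. Differentiating gives
$f_z=\frac{2ip}{H\lambda_0}
\Ad_F\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and then
\[
\langle f_z,f_z\rangle=\langle f_z,N\rangle=0,\qquad
\langle f_z,f_{\bar z}\rangle=2|p|^2/H^2,\qquad
-\langle f_z,N_{\bar z}\rangle=2|p|^2/H.
\]
So the metric is $4\rho^4|a_{-1}/H|^2|dz|^2$, and the mean curvature is $H$.

Item (2): Let $\phi(z_0)=F_0\omega_1B_0\in\cP_1$. Near $z_0$, Lemma
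\ref{local} gives an analytic splitting
$\phi B_0^{-1}\omega_1^{-1}=\hat F\hat B$, with $\hat F\in\hh_\tau$ and
$\hat B(z_0)=I$. Write
$\hat B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
$\zeta=d_0/(a_0+b_1)$. Then $L(-\zeta\lambda^{-1})\hat B\omega_1$ has no
negative exponent, so
\[
\phi=\hat F\,L(\zeta\lambda^{-1})\,\tilde B,\qquad \tilde B\in\hh^\C_+,
\]
with all three factors real analytic near $z_0$. By Example \ref{example}, a
nearby point lies in $C_1$ if $\varepsilon=1-|\zeta|^2$ vanishes, and otherwise
in $\Sigma^\circ$. By item (1), $\varepsilon$ is not constant. Where
$\varepsilon\neq0$, we have $F\in\hat Fk\,\hh^0$, and $\rho$ is
$|\varepsilon|^{1/2}$ times the modulus of the constant term of
$\tilde B_{11}$. Hence $\rho\to0$ and $\|F(\lambda_0)\|\to\infty$ as
$z\to z_0$. Since $|F_{11}|=|F_{22}|$, $|F_{12}|=|F_{21}|$ and
$|F_{11}|^2-|F_{12}|^2=\pm1$, every entry of $F$ tends to infinity, and so does
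$N_{12}=-2iF_{11}F_{12}$. For $z_0\in C_2$, apply this argument to
$\iota\phi$. The conclusions are the same, except that $k$ becomes $\iota k$
and $\rho\to\infty$.

Items (3) and (4): From $2\lambda\,\partial_\lambda k=[\sigma_3,k]$ we get
$\sym(k)=i\sigma_3$ and $\sym(\iota k)=2\Ad_{\iota k}(i\sigma_3)-i\sigma_3$.
We combine these with the identity
$\sym(xy)=\Ad_x\sym(y)+2i\lambda\,\partial_\lambda x\cdot x^{-1}$. Near a point
of $C_1$ we obtain $\sym(F)=\sym(\hat F)$, which is analytic. The metric
vanishes on $C_1$, and $\R^{2,1}$ contains no plane on which the inner product
is zero, so $f$ is not immersed there. Near a point of $C_2$ we find that
$\sym(F)-2N$ is bounded. So $f$ tends to infinity with $N$, and the metric does
so with $\rho$.
\end{proof}

\end{document}
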